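\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1 : }}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}%
{-1.2\baselineskip}{\baselineskip}{\centering\scshape}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}%
{-\baselineskip}{0mm}{\normalfont\normalsize\bfseries}}
\makeatother

\begin{document}

\begin{center}
{\Large\scshape Hofer stable horseshoes in higher dimension}\\[.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{itshape}
R\'esum\'e : On montre qu'en toute dimension l'entropie des fers \`a cheval
proches de la limite anti-int\'egrable r\'esiste aux perturbations petites pour
la norme de Hofer et \`a support dans un compact fix\'e quelconque.
L'outil est une in\'egalit\'e de Morse sur les produits, dont la perte ne d\'epend pas
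du nombre de facteurs. Elle donne aussi un crit\`ere d'entropie positive pour les
flots g\'eod\'esiques.
\medskip

Abstract: We show that, in every dimension, the entropy of horseshoes near the
anti-integrable limit survives Hofer small perturbations supported in an
arbitrary fixed compact set. The tool is a Morse inequality on products whose
loss does not depend on the number of factors. It also gives a criterion of
positive entropy for geodesic flows.
\end{itshape}
\vspace{.8cm}

How rough a perturbation can chaotic behaviour stand? In conservative dynamics
it is natural to measure perturbations with Hofer's norm, which sees the values
of the Hamiltonian and none of its derivatives. On closed surfaces, Alves and
Meiwes \cite{AM} proved that topological entropy is lower semicontinuous for
this norm; see also \cite{CM,Hu}, and \cite{ADMP} for Reeb flows in dimension
three. Their argument follows the braid formed by finitely many periodic orbits.
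It has no counterpart in higher dimension, where it is an open problem whether
the entropy of a horseshoe survives Hofer small perturbations.

Variational methods offer two ways to obtain stable bounds. One may rely on the
growth of a global topological invariant, as in \cite{ADMM}, but a horseshoe
need not be detected by such an invariant. Or one may produce orbits by
minimizing under constraints, as Mather does in \cite{Ma}, but this needs
convexity, which a Hofer small perturbation destroys. For saddle points of the
action there is a simple obstacle. A perturbation of size $\epsilon$ changes the
action of a segment of length $k$ by up to $k\epsilon$, whereas the differences
of action which keep the orbits of a horseshoe from cancelling are bounded.
The usual stability estimates are thus void for large $k$.

We remove this obstacle for symplectic maps of H\'enon type, in every dimension.
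The idea is to modify the Morse complex at each time by a term too small to affect
the count of critical points, but sufficient to give the complex an
exponentially large homology.

This falls short of the general problem. Nothing is proved here for an
arbitrary hyperbolic set, or for perturbations supported everywhere on a closed
manifold. Section \ref{limits} says where the method stops.

\subsection{}\label{maps}
Let $U:\R^n\to\R$ be a $C^\infty$ function, and assume that there is $R>0$
such that
\begin{equation}\label{conf}
\langle\nabla U(x),x\rangle>2|x|^2\quad\text{ for }|x|\ge R .
\end{equation}
We write $B_\rho$ for the closed ball of radius $\rho$ centered at $0$. No
assumption is made on $U$ inside $B_R$. We study the symplectic diffeomorphism
\[
\varphi(q,p)=(\nabla U(q)-p,\;q)
\]
of $\R^{2n}$, whose orbits are the solutions of $x_{i+1}+x_{i-1}=\nabla U(x_i)$.
For a diffeomorphism $\psi$ of $\R^{2n}$, let $h(\psi)$ be the supremum of the
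topological entropies of its compact invariant sets. For a smooth compactly
supported Hamiltonian $H_t$, $t\in[0,1]$, let $g_H$ be its time one map, and
\[
\|H\|=\int_0^1(\max H_t-\min H_t)\,dt .
\]

\subsection{}\label{bars}
Homology has coefficients in $\Z/2$, and all degrees are taken together.
Let $V$ be a continuous function on a compact polyhedron. The homology of the
sublevel sets $\{V\le a\}$ is described by a barcode, which records the levels
at which classes are born and die. For $\Delta>0$, only finitely many bars are
longer than $\Delta$. We call
\[
N(V,\Delta)
\]
the number of their endpoints, a finite bar having two endpoints and an infinite
bar one. Note that $N(V,\Delta')=N(V,\Delta)$ when $\Delta'$ is slightly larger
than $\Delta$. If $V$ is a Morse function on a closed manifold, $N(V,\Delta)$ is
the number of its critical points for small $\Delta$, and the sum of the Betti
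numbers for large $\Delta$.

\subsection{}\label{main}
Here is the main result.
\head{Theorem 1}
Assume \eqref{conf}, and set $N=N(U|_{B_R},4R^2)$. For each compact set
$K\subset\R^{2n}$ and each $\eta>0$, there exists $\epsilon>0$ such that
\[
h(g_H\circ\varphi)\ge\log N-\eta
\]
for all Hamiltonians $H$ supported in $K$ with $\|H\|\le\epsilon$.
\medskip

A version with an explicit $\epsilon$ is proved in section \ref{henon}. There
are two consequences.
\head{Corollary 1}
Under \eqref{conf} alone, $h(\varphi)\ge\log N(U|_{B_R},4R^2)$.
\head{Corollary 2}
Let $V$ be a Morse function on $\R^n$ with $N$ critical points, such that
$\langle\nabla V(x),x\rangle\ge|x|^2$ for $|x|\ge R$. Let $U=\lambda V$ with
$\lambda$ large, so that the bounded orbits of $\varphi$ form a horseshoe on $N$
symbols. Then, for every compact set $K$,
\[
\liminf_{\|H\|\to0,\ \operatorname{supp}H\subset K}h(g_H\circ\varphi)\;\ge\;h(\varphi)=\log N .
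\]

\subsection{}\label{bump}
The method also applies to a geodesic flow which passes repeatedly over a bump.
\head{Theorem 2}
Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge2$. Assume
that it contains a solid torus $(\R/L\Z)\times B^{n-1}_{r_1}$ on which $g$ is
Euclidean outside a ball $B$ of radius $r<\min(r_1,L/2)$ centered on the axis.
If some point $o\in B$ satisfies
\[
d_g(o,\partial B)>r+\frac{2r^2}{L-2r},
\]
then the geodesic flow has topological entropy at least $(\log2)/(L+2r)$.
\medskip

Apart from this inequality, which is open under $C^0$ perturbations, the metric
is arbitrary in $B$.

\subsection{}\label{morse}
Both theorems come from the following inequality, or from the extension of it
given in \ref{prop}.
\head{Theorem 3}
Let $X_1,\dots,X_k$ be compact polyhedra, and let $V_i:X_i\to\R$ and
$F:\prod X_i\to\R$ be continuous. Assume that, for each $i$, the function
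$F(x)-V_i(x_i)$ varies by at most $\epsilon$ when $x_i$ varies and the other
coordinates are fixed. Then, for all $\delta>0$,
\[
N(F,\delta)\ge\prod_{i=1}^kN(V_i,\delta+\epsilon).
\]
The loss is $\epsilon$, although $F$ may be at a distance of order $k\epsilon$
from $\sum V_i$. For example, take a finite graph with $k$ vertices and degree at
most $D$, and a closed manifold $X$. If
$F=\sum_iV(x_i)+\sum_{i\sim j}W_{ij}(x_i,x_j)$ is a Morse function on $X^k$, and if
the $W_{ij}$ have oscillation at most $\epsilon>0$, then $F$ has at least
$N(V,D\epsilon)^k$ critical points.

\subsection{}
Let us compare these statements with earlier work. The horseshoe of
Corollary 2 is that of Aubry and Abramovici \cite{AA} and of MacKay and Meiss
\cite{MM}. It is obtained by continuation, which needs control of derivatives.
For $n=1$, Angenent \cite{An} obtained entropy bounds without nondegeneracy by
using the order of the line. Corollary 1 uses neither derivatives in $B_R$ nor
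order.

When $K$ lies inside an isolating neighborhood which separates the branches of
the horseshoe, the conclusion of Corollary 2 follows from the Conley index. The
point is that $K$ may contain the folds of the horseshoe, and that a Hofer small
map may carry points from one end of $K$ to the other. I know of no earlier
result of this kind in dimension four or more.

Theorem 3 is close in spirit to the dynamical Morse inequalities of Bertelson and
Gromov \cite{BG}. These hold for any coupling, but involve only the homology of
the factors, that is, the infinite bars. The use of long bars to bound entropy
from below, through Yomdin's theorem, is due to \c Cineli, Ginzburg and G\"urel
\cite{CGG}.

On the two-torus, a big bump forces positive entropy with no flatness assumption
outside it, by the criterion of Bangert \cite{Ban} and a theorem of Glasmachers
and Knieper \cite{GK}. In higher dimension, curves can slide around the bump, and
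the geodesics in Theorem 2 are not obtained as minimizers.

\subsection{}
Section \ref{algebra} contains two lemmas of linear algebra, and section
\ref{products} the inequality on products. Theorems 1 and 2 are proved in
sections \ref{henon} and \ref{geodesics}.

\section{Filtered complexes}\label{algebra}

\subsection{}\label{normal}
A filtered space is a finite dimensional vector space $C$ over $\Z/2$ with a
basis whose elements have been given real levels. The level $w(c)$ of a vector
is the largest level of a basis element which appears in it, and $w(0)=-\infty$.
We set $C^a=\{w\le a\}$ and $C^{<a}=\{w<a\}$. A differential is a linear map $d$
such that $d^2=0$ and $w(dc)\le w(c)$.

We use the normal form of Barannikov \cite{Bar}, see also \cite{UZ}. There is a
basis of $C$, made of pairs $(y_j,dy_j)$ and of cycles $z_l$, in which the level
of a vector is again the largest level of its terms. The bars are the intervals
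$[w(dy_j),w(y_j))$, possibly of length zero, and $[w(z_l),\infty)$. They do not
depend on the choice of this basis. Each element of the basis gives one
endpoint.

\subsection{}\label{invisible}
\head{Lemma}
Let $d$ and $\tilde d$ be two differentials on the same filtered space, and let
$\delta>0$. Assume that
\[
w\big((d-\tilde d)c\big)<w(c)-\delta\quad\text{ for all }c\ne0 .
\]
Then the endpoints of the bars longer than $\delta$ are the same for $d$ and for
$\tilde d$, with multiplicities. In particular, suppose that $C^a$ contains $m$
cycles of $\tilde d$ which are independent in $H(C,\tilde d)$. Then the bars of
$d$ longer than $\delta$ have at least $m$ endpoints in $(-\infty,a]$.
\head{Proof}
The number of all endpoints in $(-\infty,a]$ is $\dim C^a$, for both differentials.
For each $s$, the maps $d$ and $\tilde d$ induce the same differential on the
filtered space $C^{s+\delta}/C^{<s}$. By the normal form, the finite bars of this
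quotient are the bars of $C$ with both endpoints in $[s,s+\delta]$. Hence $d$ and
$\tilde d$ have the same bars of length at most $\delta$, and the remaining
endpoints coincide as well.

For the last assertion, the rank of $H(C^a,\tilde d)\to H(C,\tilde d)$ is the
number of infinite bars of $\tilde d$ born in $(-\infty,a]$.

\subsection{}\label{open}
\head{Lemma}
Let $d$ be a differential on a filtered space and $\Delta>0$. There is a linear
map $f$ such that
\[
w(fc)<w(c)-\Delta\quad\text{ for all }c\neq0,\qquad(d-f)^2=0,
\]
and such that $H(C,d-f)$ has a basis represented by cycles whose levels are the
endpoints of the bars of $d$ longer than $\Delta$.
\head{Proof}
In a normal basis, set $fy_j=dy_j$ if the corresponding bar is longer than
$\Delta$, and let $f$ vanish on the other basis elements. Then $d-f$ keeps the
short pairs, and kills all the other basis elements.

\section{Functions on products}\label{products}

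\subsection{}\label{approx}
Let $X$ be a compact polyhedron, $X^-$ a subpolyhedron, and $F:X\to\R$ a
continuous function. We define the barcode of $F$ and the numbers $N(F,\delta)$
as in \ref{bars}, using the groups $H(\{F\le a\}\cup X^-,X^-)$.

Take a regular cell decomposition of the pair, such that $F$ varies by at most
$\gamma$ on each closed cell. Give the cell $\sigma$ the level
$w(\sigma)=\max_\sigma F$. The relative cellular chains form a filtered space,
and the boundary is a differential. The union of the cells of level at most $a$
lies between $\{F\le a-\gamma\}$ and $\{F\le a\}$. By the stability theorem
for barcodes \cite{CSGO}, there is a partial matching between the bars of $F$ and
those of this complex. It moves endpoints by at most $\gamma$, and the unmatched
bars have length at most $2\gamma$.

\subsection{}\label{setting}
Consider a finite set $I$ of sites, partitioned into blocks. For each $i\in I$,
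we are given compact polyhedra $X_i^-\subset X_i'\subset X_i$ and a retraction
$r_i:X_i\to X_i'$. We assume that $X_i$ has arbitrarily fine regular cell
decompositions for which $X_i^-$ and $X_i'$ are subcomplexes and $r_i$ is
cellular. Let $X=\prod X_i$, and let $X^-$ be the set of points having at least
one coordinate $z_i$ in $X_i^-$.

Some sites, forming a set $J$, are called active. For $j\in J$, we assume that
$X_j^-$ is empty, and we are given a continuous function $V_j:X_j'\to\R$.

For a block $\beta$, let $r_\beta:X\to X$ be the map which applies $r_i$ to the
coordinates $i\in\beta$ and leaves the others unchanged. For $z\in X$,
$j\in J\cap\beta$ and $x\in X_j'$, let $z[j,x]$ be the point obtained from
$r_\beta z$ by replacing its coordinate $j$ by $x$.

\subsection{}\label{prop}
\head{Proposition}
Let $F:X\to\R$ be continuous and $\epsilon\ge0$. Assume that
\begin{equation}\label{star}
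F(z[j,x])\le F(z)+V_j(x)-V_j(r_jz_j)+\epsilon
\end{equation}
for all $z\in X$, $j\in J$ and $x\in X_j'$. Then, for all $\delta>0$,
\[
N(F,\delta)\ge\prod_{j\in J}N(V_j,\delta+\epsilon)\;\prod_{i\notin J}\dim H(X_i',X_i^-).
\]
If all the sites are active, and if we count on the right only the endpoints
smaller than given numbers $a_j$, then we may count on the left only the
endpoints smaller than $1+\max F|_{\prod\{V_j\le a_j\}}$.
\medskip

Theorem 3 is the case where the blocks are single sites, all active, and
$X_i'=X_i$.
\head{Proof}
Choose $\delta'>\delta$ such that the bars of the $V_j$ which are longer than
$\delta+\epsilon$ are longer than $\delta'+\epsilon$. Choose cell decompositions
of the $X_i$ as in \ref{setting}, and give $X$ the product decomposition. By
\ref{approx}, if the cells are small enough, the complex of $V_j$ has at least
$N(V_j,\delta+\epsilon)$ endpoints of bars longer than $\delta'+\epsilon$, and it
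is enough to bound from below the number of endpoints of the bars longer than
$\delta'$ in the complex $(C,d,w)$ of $F$.

Let $C_i$ and $C_i'$ be the cellular complexes of $(X_i,X_i^-)$ and
$(X_i',X_i^-)$. As a complex, $C=\bigotimes C_i$; only its filtration fails to be a
product. For $j\in J$, filter $C_j'$ by $V_j$, and let $f_j$ be the map given by
Lemma \ref{open} with $\Delta=\delta'+\epsilon$.

Let $\beta$ be a block, $C_\beta=\bigotimes_{i\in\beta}C_i$, and
$C'_\beta=\bigotimes_{i\in\beta}C'_i$. The retraction induces a chain map
$r_\beta:C_\beta\to C_\beta'$, and $C_\beta=C_\beta'\oplus\ker r_\beta$ as
complexes. We replace the boundary $d_\beta$ of $C_\beta$ by
\[
\tilde d_\beta=d_\beta-\sum_{j\in J\cap\beta}f_j\circ r_\beta ,
\]
where $f_j$ acts on the factor $j$ of $C'_\beta$. On $\ker r_\beta$, this is
$d_\beta$. On $C_\beta'$, it is the tensor product differential formed with
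$d_j-f_j$ at the active sites and with the boundary at the other ones. Hence
$\tilde d_\beta^2=0$.

Let $\tilde d$ be the tensor product differential on $C=\bigotimes_\beta C_\beta$
formed with the $\tilde d_\beta$. Then $\tilde d^2=0$. By the K\"unneth formula,
$H(C,\tilde d)$ contains
\begin{equation}\label{kunneth}
\bigotimes_{j\in J}H(C_j',d_j-f_j)\otimes\bigotimes_{i\notin J}H(X_i',X_i^-).
\end{equation}

We claim that each term $f_j\circ r_\beta$ of $d-\tilde d$ lowers the level $w$ by
more than $\delta'$. It is enough to check this on a cell $\sigma=\prod\sigma_i$.
Let $\tau=\prod\tau_i$ be a cell which appears in $f_jr_\beta\sigma$. A cell which
appears in the image of $\sigma_i$ under the chain map $r_i$ is covered with
nonzero degree, and so is contained in $r_i(\sigma_i)$. Consequently
\[
\tau_i=\sigma_i\ \text{ for }i\notin\beta,\qquad
\tau_i\subset r_i(\sigma_i)\ \text{ for }i\in\beta\setminus\{j\},
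\]
and there is a cell $\sigma_j'\subset r_j(\sigma_j)$ such that
\[
\max_{\tau_j}V_j<\max_{\sigma_j'}V_j-\delta'-\epsilon .
\]
Every point of $\tau$ can therefore be written $z[j,x]$, with $z\in\sigma$ and
$x\in\tau_j$. This does not constrain $z_j$, which we choose so that
$V_j(r_jz_j)=\max_{\sigma_j'}V_j$. Then \eqref{star} gives
\[
F(z[j,x])<F(z)-\delta'\le w(\sigma)-\delta' ,
\]
and the claim is proved.

It follows that $\tilde d$ is a differential for the filtration $w$, and that
Lemma \ref{invisible} applies. The bars of $d$ longer than $\delta'$ have at least
as many endpoints as the dimension of \eqref{kunneth}, which is the desired bound.

For the last assertion, we keep only the cycles of level smaller than $a_j$ in
Lemma \ref{open}. Their tensor products are made of cells contained in
$\prod\{V_j\le a_j\}$, and we use the second part of Lemma \ref{invisible}.

\subsection{}\label{critical}
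We pass from bars to critical points by the classical Morse argument, in the
following form. Let $X$ be a product of compact convex bodies. For each factor,
either the whole boundary is declared to be an exit, or no part of it is. This
defines $X^-$ as in \ref{setting}. Assume that $F$ is smooth near $\{F\le A\}$, and
that on this set, for some Riemannian metric:

the field $-\nabla F$ points strictly outwards along the exits, and weakly inwards
along the other boundaries;

the critical points are interior and nondegenerate.

\noindent
Then the number of critical points in $\{F\le A\}$ is at least the number of
endpoints of bars which are smaller than $A$. Indeed the descending flow, stopped
when it reaches $X^-$, shows that the homotopy type of $(\{F\le a\}\cup X^-,X^-)$
changes only at critical levels, by one cell for each critical point.

\section{Maps of H\'enon type}\label{henon}

\subsection{}\label{radii}
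Define radii by $R_0=R$ and
\[
R_{s+1}=\frac12\inf_{|x|\ge R_s}\Big\langle\nabla U(x),\frac x{|x|}\Big\rangle .
\]
The function $\langle\nabla U(x),x/|x|\rangle-2|x|$ is positive for $|x|\ge R$,
hence bounded away from zero on each compact part of this region. It follows
that the sequence $R_s$ is increasing and tends to infinity. We set
$\Omega_m=B_{R_m}\times B_{R_m}\subset\R^{2n}$.
\head{Theorem}
Let $\Delta>0$, and let $m\ge0$ and $\ell\ge1$ be integers. If $H$ is supported in
the interior of $\Omega_m$ and satisfies
\[
\|H\|\le\frac{\Delta}{\ell+2m+1},
\]
then
\[
h(g_H\circ\varphi)\ge\frac{\ell}{\ell+2m}\,\log N(U|_{B_R},4R^2+\Delta).
\]

Theorem 1 follows by choosing $\Delta$ small, then $m$ such that $K$ is in the
interior of $\Omega_m$, then $\ell$ large. The proof occupies \ref{family} to
\ref{entropy}. We write $g=g_H$ and $\psi=g\circ\varphi$.

\subsection{}\label{family}
We first represent $g$ by a generating family, using Chaperon's method \cite{Ch}.
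We recall the construction because we need to control both its oscillation and
its support.
\head{Lemma}
There are a Euclidean space with points $\xi=(\xi^+,\xi^-)$ and a smooth function
\[
\G(P_0,Q,\xi)=|\xi^+|^2-|\xi^-|^2+G(P_0,Q,\xi),\qquad(P_0,Q)\in\R^n\times\R^n,
\]
with the following properties.

$(i)$ The function $G$ has bounded gradient and oscillation at most $\|H\|$. It
vanishes when $(P_0,Q)$ is outside a compact subset of the interior of $\Omega_m$.

$(ii)$ The solutions $(P_0,Q,\xi)$ of $\partial_\xi\G=0$ are in bijection with the
pairs of points such that $g(Q_0,P_0)=(Q,P)$, through the relations
\[
Q-Q_0=\partial_{P_0}\G,\qquad P_0-P=\partial_Q\G .
\]
The same holds for the linearized equations and the differential of $g$.
\head{Proof}
Choose $\rho<R_m$ such that $H$ is supported in $\Omega'=B_\rho\times B_\rho$.
Subdivide $[0,1]$ into $M\ge2$ small intervals $I_j$, so that
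$g=g_M\circ\dots\circ g_1$ with each $g_j$ close to the identity in the $C^1$
topology. The relation $g_j(Q_{j-1},P_{j-1})=(Q_j,P_j)$ is equivalent to
\begin{equation}\label{small}
Q_j-Q_{j-1}=\partial_PG_j(Q_j,P_{j-1}),\qquad
P_{j-1}-P_j=\partial_QG_j(Q_j,P_{j-1}),
\end{equation}
where $G_j$ is the generating function given by the Hamilton--Jacobi equation
with zero initial condition. This equation shows that $G_j$ is supported in
$\Omega'$ and takes its values between $\int_{I_j}\min H_t\,dt\le0$ and
$\int_{I_j}\max H_t\,dt\ge0$.

Let $\chi(P_0,Q)\in[0,1]$ be a smooth function equal to $1$ near $\Omega'$ and
supported in the interior of $\Omega_m$. With $Q_M=Q$, set
\[
\G=\sum_{j=1}^{M-1}\langle P_j-P_0,Q_j-Q_{j+1}\rangle
+\chi(P_0,Q)\sum_{j=1}^MG_j(Q_j,P_{j-1}).
\]
The auxiliary variables are $u_j=P_j-P_0$ and $v_j=Q_j-Q_{j+1}$, for $1\le j<M$. In
the coordinates $\xi^\pm=(u\pm v)/2$, the first sum is $|\xi^+|^2-|\xi^-|^2$.
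Property $(i)$ is clear.

For fixed $(P_0,Q)$, we may use the $Q_j$ and $P_j$, $1\le j<M$, as auxiliary
variables. The equation $\partial_\xi\G=0$ then reads
\[
Q_{j+1}-Q_j=\chi\,\partial_PG_{j+1}(Q_{j+1},P_j),\qquad
P_{j-1}-P_j=\chi\,\partial_QG_j(Q_j,P_{j-1}),\qquad 1\le j<M .
\]
Where $\chi$ is locally equal to $1$, these are the equations \eqref{small},
except for the two which define $Q_0$ and $P=P_M$. Differentiating $\G$ with
respect to $P_0$ and $Q$ gives the relations of $(ii)$.

At the other points, $|Q|>\rho$ or $|P_0|>\rho$. In the first case, a downward
induction shows that all the $Q_j$ are equal to $Q$. In the second, an upward
induction shows that all the $P_j$ are equal to $P_0$. In both cases, all the
$G_j$ vanish near the points where they are evaluated, and the only solution is
$\xi=0$. It generates the identity, and $g$ is indeed the identity near any pair
of points with $|Q|>\rho$ or $|P_0|>\rho$.

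The same computation applies to the linearized equations.

\subsection{}\label{action}
Fix $x_0=0$ and $x_{k+1}=b\in B_R$, and consider the action
\[
F(x_1,\dots,x_k,\xi_0,\dots,\xi_k)=
\sum_{i=0}^k\Big(U(x_i)-\langle x_i,x_{i+1}\rangle+\G(x_i,x_{i+1},\xi_i)\Big).
\]
Let $S(q,Q,\xi)=U(q)-\langle q,Q\rangle+\G(q,Q,\xi)$. When $\partial_\xi S=0$,
Lemma \ref{family} with $P_0=q$ gives
\[
\partial_qS=\nabla U(q)-Q_0,\qquad\partial_QS=-P .
\]
Since $\varphi(q,\nabla U(q)-Q_0)=(Q_0,q)$, this says that
$\psi(q,\partial_qS)=(Q,-\partial_QS)$. The critical points of $F$ are therefore in
bijection with the orbit segments $(x_i,y_i)_{0\le i\le k+1}$ of $\psi$ going from
the fiber $\{q=0\}$ to the fiber $\{q=b\}$. The kernel of the Hessian corresponds to
the linearized orbits which are vertical at both ends. By Sard's theorem, $F$ is
a Morse function for almost every $b$.

We restrict $F$ to $|x_i|\le R_m$ and $|\xi_i^\pm|\le A_0$, where $A_0$ is large.
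The spheres $|\xi_i^-|=A_0$ are the exits. Since $G$ has bounded gradient,
$-\nabla F$ points strictly outwards along them, and strictly inwards along
$|\xi_i^+|=A_0$. When $|x_i|=R_m$, the terms in $G$ which involve $x_i$ vanish
nearby, and \eqref{conf} gives
\[
\langle\partial_{x_i}F,x_i\rangle
=\langle\nabla U(x_i),x_i\rangle-\langle x_{i-1}+x_{i+1},x_i\rangle>0 .
\]
Hence \ref{critical} applies for almost every $b$.

The orbits obtained in this way satisfy $(x_i,y_i)\in\Omega_m$ for $i\ge1$. Indeed
$(x_i,y_i)=g(Q_0,x_{i-1})$ for some $Q_0$. Either this point is in the support of
$H$, or it is fixed by $g$ and equal to $(x_i,x_{i-1})$.

\subsection{}\label{count}
\head{Lemma}
Let $k=\nu(\ell+2m)$ with $\nu\ge1$ an integer, and $N=N(U|_{B_R},4R^2+\Delta)$.
For almost every $b\in B_R$, the function $F$ has at least $N^{\nu\ell}$ critical
points in the above domain.
\head{Proof}
We apply Proposition \ref{prop}. Each $\xi_i^+$ and each $\xi_i^-$ is an inactive
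site which forms a block by itself, with the identity as retraction.

The variables $x_1,\dots,x_k$ are grouped into $\nu$ blocks of $\ell+2m$
consecutive sites. In each block, the $\ell$ central sites are active, with
$X_j'=B_R$ and $V_j=U$. For a site $i$ of the block at distance
$t\in\{1,\dots,m\}$ from the active ones, we set $X_i'=B_{R_{t-1}}$. All the
retractions are radial. They are cellular for the decompositions which, outside
$B_R$, are products of a decomposition of the sphere with a subdivision of
$[R,R_m]$ containing the $R_s$.

Let $F_0$ be the function $F$ without the terms $G$. We first check that
$F_0(r_\beta z)\le F_0(z)$. We perform $r_\beta$ in stages, indexed by
$s=m-1,\dots,0$. At stage $s$, the sites of $\beta$ at distance at most $s+1$ from
its active sites, these included, are retracted onto $B_{R_s}$ one after the
other. Throughout this stage their neighbors are in $B_{R_{s+1}}$. This holds by
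the choice of the domain if $s=m-1$, and by the previous stage otherwise. For
$|x|\ge R_s$ and $y,y'\in B_{R_{s+1}}$, the radial derivative of
\[
x\longmapsto U(x)-\langle x,y+y'\rangle
\]
is nonnegative, by the definition of $R_{s+1}$. So none of these moves increases
$F_0$.

In the point $r_\beta z$, each active site $j$ of $\beta$ and its two neighbors lie
in $B_R$. This is also true when $m=0$, because of the domain. Replacing the
coordinate $j$ by $x\in B_R$ thus increases $F_0$ by at most
$U(x)-U(r_jz_j)+4R^2$.

Finally, the variables of $\beta$ appear in $\ell+2m+1$ of the terms $G$. Each of
these changes by at most $\|H\|$ between $z$ and $z[j,x]$. Condition \eqref{star}
therefore holds with $\epsilon=4R^2+\Delta$.

Every inactive factor is a ball or a ball relative to its boundary, and has
homology of dimension one. For small $\delta>0$, Proposition \ref{prop} gives
$N(F,\delta)\ge N^{\nu\ell}$. We conclude by \ref{critical}.

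\subsection{}\label{entropy}
It remains to deduce a bound on entropy. We use Yomdin's theorem in its local form
\cite{Y,Gr}. Let $T$ be a $C^\infty$ map of a compact manifold, $D$ a smooth compact
disc, and $\kappa>0$. There exist $r>0$ and $C$ such that, for each $k$ and each
Bowen ball $\mathcal B$ of length $k$ and radius $r$, the volume of
$T^k(D\cap\mathcal B)$, counted with multiplicity, is at most $Ce^{\kappa k}$.

We apply this to a smooth map of the sphere $S^{2n}$ which coincides with $\psi$ on
a large ball. We take for $D$ a disc in the fiber $\{q=0\}$ which contains all
the points of this fiber that are mapped into $\Omega_m$. Let $D_k$ be the set of
points of $D$ whose iterates of order $1$ to $k+1$ lie in $\Omega_m$. By Lemma
\ref{count}, almost every $b\in B_R$ has at least $N^{\nu\ell}$ preimages under the
projection $(q,p)\mapsto q$ in $\psi^{k+1}(D_k)$. Hence
\[
\operatorname{vol}\big(\psi^{k+1}(D_k)\big)\ge\operatorname{vol}(B_R)\,N^{\nu\ell}.
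\]
A maximal $(k+1,r)$-separated subset of $D_k$ thus has at least
$c\,e^{-\kappa k}N^{\nu\ell}$ elements, where $c>0$ does not depend on $k$.

Consider the empirical measures along the orbits of these sets. By Misiurewicz's
proof of the variational principle (\cite{W}, Theorem 8.6), one of their limit
points is an invariant measure of entropy at least
$\frac\ell{\ell+2m}\log N-\kappa$. It is supported in $\Omega_m$. Since $\kappa$ is
arbitrary, Theorem \ref{radii} is proved.

\subsection{}
Corollary 1 is the case $H=0$ of Theorem 1. Let us prove Corollary 2. The function
$U=\lambda V$ satisfies \eqref{conf} for $\lambda>2$. By the maximum principle,
the bounded orbits of $\varphi$ have all their $x_i$ in $B_R$, so that
$|\nabla V(x_i)|\le2R/\lambda$. For large $\lambda$, each $x_i$ is then close to a
critical point of $V$, and there is exactly one bounded orbit for each sequence
of critical points \cite{AA,MM}. Hence $h(\varphi)=\log N$.

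The bars of $V|_{B_R}$ have $N$ endpoints, one for each critical point. Their
lengths are multiplied by $\lambda$ when $V$ is replaced by $U$. For large $\lambda$
we get $N(U|_{B_R},4R^2)=N$, and Theorem 1 applies.

\section{Geodesic flows}\label{geodesics}

We now prove Theorem 2. Write $d_g(o,\partial B)=r+\delta_0$. Fix
$s\in(r,r_1)$ so close to $r$ that $2s<L$ and
\[
\epsilon:=\frac{4s^2}{L-2s}<2\delta_0 .
\]

\subsection{}\label{site}
Let $g_0$ be the metric on $\R\times\R^{n-1}$ which is equal to $g$ on $B$,
placed at the origin, and Euclidean elsewhere. Let $d_0$ be its distance. Set
\[
Z=[-s,s]\times B^{n-1}_s,\qquad Z^\pm=\{\pm s\}\times B_s^{n-1}.
\]
Choose $\iota>0$ smaller than $(s-r)/2$ and than the injectivity radius of $g_0$. A
geodesic segment shorter than $\iota$ which meets $\partial Z$ is Euclidean. In
particular, a segment shorter than $\iota$ with both ends in $Z$ stays in $Z$.

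For a large integer $m$, consider
\[
Y=Z^-\times Z^{m-1}\times Z^+,\qquad
V(p_0,\dots,p_m)=\Big(m\sum_{j=1}^md_0(p_{j-1},p_j)^2\Big)^{1/2}.
\]
The function $V$ is continuous and positive. On $\{V<\iota\sqrt m\}$ it is smooth,
and each point of this set defines a broken geodesic in $Z$ of length at most $V$.
\head{Lemma}
For large $m$, the function $V$ has at least two bars which are born at a level at
most $2s$ and have length at least $2\delta_0$.
\head{Proof}
Assume that $\iota\sqrt m>2s+2\delta_0$. The equally subdivided segments
$[-s,s]\times\{y\}$, with $|y|=s$, form a sphere $\Sigma$ of dimension $n-2$ in
$\{V=2s\}$. A curve from $Z^-$ to $Z^+$ through $o$ has length at least
$2s+2\delta_0$. So the broken geodesics of $Y_0=\{V<2s+2\delta_0\}$ avoid $o$.

Evaluate these curves, and join their ends linearly to the centers of $Z^\pm$. This
defines a map from the suspension of $Y_0$ to $\R^n\setminus\{o\}$. It sends the
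suspension of $\Sigma$ homeomorphically onto $\partial Z$, which is nonzero in
homology. Hence $\Sigma$ is nonzero in the reduced homology of $Y_0$. Together with
the class of a point, this shows that $H(\{V\le2s\})\to H(Y_0)$ has rank at
least two.

\subsection{}
Unroll the solid torus, so that the copies of $B$ are centered at the points
$(iL,0)$. Let $a=(s,0)$, and let $b=(t,y)$ with
\[
(k+1)L-s<t<(k+1)L-r,\qquad|y|<r .
\]
Given $(p^1,\dots,p^k)\in Y^k$, place $p^i$ in the copy of $Z$ centered at
$(iL,0)$, and call $p^i_-$ and $p^i_+$ its first and last nodes. With Euclidean
distances between the copies, set
\[
F=|a-p^1_-|+\sum_{i=1}^kV(p^i)+\sum_{i=1}^{k-1}|p^i_+-p^{i+1}_-|+|p_+^k-b| .
\]
Each Euclidean term is the length of a segment whose axial component is at least
$L-2s$ and does not depend on the nodes, and whose transverse component is at most
$2s$. Its oscillation is therefore at most $2s^2/(L-2s)$. Only two of these terms
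involve $p^i$, so the hypothesis of Theorem 3 holds with the above $\epsilon$.

Fix $\kappa>0$. On $\{V\le2s+\kappa\}^k$, we have
$F\le k(L+2s+\kappa)+L+s$. By Lemma \ref{site} and the last assertion of
Proposition \ref{prop}, the bars of $F$ have at least $2^k$ endpoints smaller than
\[
A_k=k(L+2s+\kappa)+L+s+1 .
\]

\subsection{}
Take $m$ such that $\iota\sqrt m>A_k$, so that $F$ is smooth near $\{F\le A_k\}$.
We use the gradient for the metric $g_0$ on each node. When a node is on the
boundary of its factor, $-\nabla F$ pulls it towards its two neighbors. By
convexity, this direction points weakly inwards.

At a critical point, the nodes of each $p^i$ are equally spaced along a geodesic of
$g_0$ from $Z^-$ to $Z^+$. This geodesic is transverse to $Z^\pm$, since a geodesic
tangent to one of these faces stays in its hyperplane. At $p^i_\pm$, the incoming
and outgoing unit tangent vectors have the same transverse component, and both
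have positive axial component. They are therefore equal. We obtain a smooth
geodesic of $g$ from $a$ to $b$, whose length is the value of $F$.

This geodesic does not touch the cylinder $\{|y|=s\}$, for it would then be a line
parallel to the axis and would not contain $a$. So the critical points are interior.
The nodes are determined smoothly by the geodesic, because it is transverse to the
faces. Hence a nonzero element of the kernel of the Hessian gives a nonzero Jacobi
field vanishing at $a$ and $b$. For almost every $b$ there is no such field, and
\ref{critical} applies.

Let $n_T(a,b)$ be the number of geodesics of $M$ from $a$ to $b$ of length at most
$T$. We have proved that $n_{A_k}(a,b)\ge2^k$ for almost every $b$ in a fixed open
subset of $M$. By a consequence of Yomdin's theorem (\cite{P}, Chapter 3),
\[
h_{top}(g)\ge\limsup_{T\to\infty}\frac1T\log\int_Mn_T(a,b)\,db
\]
for every $a\in M$. This gives $h_{top}(g)\ge(\log2)/(L+2s+\kappa)$. Letting
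$\kappa\to0$ and $s\to r$, we obtain Theorem 2.

\section{The limits of the method}\label{limits}

\subsection{}
Condition \eqref{star} must hold for all positions of the neighbors of a block,
including those far from the horseshoe. In section \ref{henon}, this was achieved
by bringing the neighbors back into $B_R$ in $m$ stages, at a cost of order
$m\|H\|$. This is why the number $\epsilon$ of Theorem 1 depends on $K$. The
dependence is weak: if $|\nabla U|$ grows like a power $|x|^\theta$ with
$\theta>1$, in the radial direction, then $m$ is of the order of the double
logarithm of the diameter of $K$. I do not know whether it can be removed.

\subsection{}
On a closed symplectic manifold, the orbits which leave a horseshoe may come back,
and I know of no substitute for these retractions. The Hofer stability of the
entropy of an arbitrary horseshoe therefore remains open in dimension at least
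four. For the same reason, Theorem 2 uses a flat tube around the bumps. Whether a
sufficiently big bump forces positive entropy for an arbitrary metric on a torus
of dimension at least three is not decided here.

\end{document}
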